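# A short proof of local input-to-state stability for bilinear feedback systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosfeld, Jacob, Schwenninger and Tucsnak proved that an exponentially stable well-posed linear system under bilinear feedback is locally input-to-state stable (ISS) with respect to an exponentially weighted $L^2$-norm. We give a half-page proof. One inequality yields the invariant set for the contraction, uniqueness among all solutions, and the ISS estimate. No interpolation inequality and no local well-posedness theory for the nonlinear system are used. The proof needs fewer hypotheses than the original and also gives local $L^q$-ISS for every $q\in[2,\infty]$.

## 1. The known theorem and what is new

### Setting

Let $X,U_1,U_2,Y$ be Banach spaces, and let
$$\dot z=Az+B_1u+B_2v,\qquad y=Cz,\qquad z(0)=x$$
be an $L^2$-well-posed linear system. The operators $B_1,B_2,C$ may be unbounded. Write $T$ for the semigroup and $\Phi^i_t,\Psi_t,\mathbb F^i_t$ for the input, output and input-output maps. The *response* to the data $(x,u,v)$ is the pair $(z,y)$ given by
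$$z(t)=T(t)x+\Phi^1_tu+\Phi^2_tv,\qquad y|_{[0,t]}=\Psi_tx+\mathbb F^1_tu+\mathbb F^2_tv .$$
The response is linear in the data, and its restriction to $[0,t]$ does not depend on the inputs after time $t$. It is therefore defined for all inputs in $L^2_{\rm loc}$, meaning square integrable on every $[0,t]$. It lies in $C([0,\infty);X)\times L^2_{\rm loc}(Y)$.

Throughout, we assume that $\|T(t)\|\le Me^{-\lambda t}$ with $\lambda>0$, and we fix $\omega\in(0,\lambda)$. We put $\|f\|_{L^2_\omega(0,t)}=\|e^{\omega\cdot}f\|_{L^2(0,t)}$.

Let $N:X\times Y\to U_2$ be continuous and bilinear, so that for some $K>0$
$$\|N(z,y)\|_{U_2}\le K\|z\|_X\|y\|_Y .$$
The *feedback system* is obtained by setting $v=N(z,y)$. As in [1], a *solution* with data $(z_0,u)$ is a pair $(z,y)\in C([0,\infty);X)\times L^2_{\rm loc}(Y)$ that is the response to $(z_0,u,N(z,y))$.

### Previous work

The paper [1] makes the following additional assumption.

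> **(H)** $Y$ embeds continuously in $X$, the operator $C$ extends to a bounded operator on $X$, and for some $K'>0$ and $p\in(0,1)$,
> $$\|N(z,y)\|_{U_2}\le K'\|z\|_X\|y\|_X^{1-p}\|y\|_Y^p.$$

In this framework Tucsnak and Weiss [2, Theorem 7.6] had proved existence and uniqueness locally in time. The main theorem of [1] is the following global result; see also the thesis [3].

**Theorem A** (Hosfeld–Jacob–Schwenninger–Tucsnak [1, Theorem 3]). *Assume (H). There are $\varepsilon,k>0$ such that, whenever $\|z_0\|+\|u\|_{L^2_\omega(0,\infty)}\le\varepsilon$, the feedback system has a unique solution. It satisfies $y\in L^2(0,\infty;Y)$ and*
$$\|z(t)\|\le ke^{-\omega t}\big(\|z_0\|+\|u\|_{L^2_\omega(0,t)}\big)\qquad(t\ge0).$$
*In particular, the system is locally $L^2_\omega$-ISS.*

The proof in [1] is the simplest earlier one known to me. Numbering and comparisons refer to its arXiv version. It has three parts.

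1. The map $v\mapsto N(z,y)$ is shown to be a contraction on a ball of $L^2_\omega$. This takes three estimates of $N$, each combining the interpolation inequality in (H), the boundedness of $C$ and Hölder's inequality.
2. Uniqueness beyond that ball is imported from the nonlinear local theory of [2].
3. For the ISS estimate, the construction is applied again for each $t$, with a truncated input and a smaller ball, and the two solutions are compared.

### What is new

We keep the fixed-point map of [1], but measure signals with a weight that fades into the past. Part 1 then needs only the continuity of $N$. Parts 2 and 3 become immediate consequences of the inequality that makes the ball invariant, which is $(*)$ below.

The shorter proof also gives more.

* Hypothesis (H) is dropped entirely.
* The input need not decay. The estimate of Theorem A holds whenever its right-hand side stays small.
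* Consequently the system is locally $L^q$-ISS for all $q\in[2,\infty]$. As noted in [1, Remark 5], Theorem A does not give this.

The tools are classical. Contraction arguments for quadratic equations with small data are known as Kato's method; see [4, Lemma 1.2.6], and [5] for a version with admissible operators and analytic semigroups. Fading weights are standard in input-output stability theory [6, 7]. The uniqueness step is the usual continuity argument.

## 2. The proof

For $f\in L^2_{\rm loc}$ put
$$|f|_t=\Big(\int_0^te^{-2\omega(t-s)}\|f(s)\|^2\,ds\Big)^{1/2}=e^{-\omega t}\|f\|_{L^2_\omega(0,t)} .$$
For fixed $t$ this is equivalent to the norm of $L^2(0,t)$. For fixed $f$ it is continuous in $t$ and vanishes at $t=0$.

We use two estimates. First, there is $a>0$ such that the response of the linear system to any data $(x,u,v)$ satisfies
$$\max\{\|z(t)\|,\ |y|_t\}\le a\big(e^{-\omega t}\|x\|+|u|_t+|v|_t\big)\qquad(t\ge0).\tag{L}$$
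This is the textbook fact that the well-posedness constants of an exponentially stable linear system do not depend on time [8, Section 2.5], applied to the system with generator $A+\omega I$. The proof in [1] starts from the same fact. For completeness it is proved in the Appendix.

Second, if $z$ is continuous and $y\in L^2_{\rm loc}$, then the pointwise bound on $N$ gives $N(z,y)\in L^2_{\rm loc}$ and
$$|N(z,y)|_t\le K\,\Big(\max_{0\le s\le t}\|z(s)\|\Big)\,|y|_t .\tag{B}$$

**Theorem 1.** *Let $0<\varepsilon<1/(4Ka^2)$. Suppose that $z_0\in X$ and $u\in L^2_{\rm loc}(U_1)$ satisfy*
$$d(t):=e^{-\omega t}\|z_0\|+|u|_t\le\varepsilon\qquad(t\ge0).$$
*Then the feedback system has exactly one solution $(z,y)$, and*
$$\max\{\|z(t)\|,\ |y|_t\}\le 2a\,d(t)\qquad(t\ge0).$$

**Proof.** For $v\in L^2_{\rm loc}(U_2)$, let $(z_v,y_v)$ be the response to $(z_0,u,v)$, and put $G(v)=N(z_v,y_v)$. By definition, the solutions are exactly the pairs $(z_v,y_v)$ with $G(v)=v$. Put $\theta=2Ka^2\varepsilon<\frac12$.

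If $|v|_s\le\varepsilon$ for all $s\le t$, then (L) bounds $\|z_v(s)\|$ and $|y_v|_s$ by $2a\varepsilon$ for $s\le t$. For such $v$ and $t$, (B) and (L) give
$$|G(v)|_t\ \le\ 2Ka\varepsilon\,|y_v|_t\ \le\ \theta\,\big(d(t)+|v|_t\big)\ <\ \varepsilon.\tag{$*$}$$

*Existence.* Let $S=\{v:\ |v|_t\le\varepsilon\text{ for all }t\ge0\}$, with the metric $\rho(v,w)=\sup_t|v-w|_t$. This space is complete, because a Cauchy sequence converges in each $L^2(0,t)$ and bounds on $|\cdot|_t$ pass to the limit. By $(*)$, $G$ maps $S$ into itself. For $v,w\in S$,
$$G(v)-G(w)=N(z_v-z_w,\,y_v)+N(z_w,\,y_v-y_w),$$
and $(z_v-z_w,\,y_v-y_w)$ is the response to $(0,0,v-w)$. By (B) and (L), each of the two terms has $|\cdot|_t$ at most $K\cdot2a\varepsilon\cdot a\rho(v,w)=\theta\rho(v,w)$. Since $2\theta<1$, Banach's theorem gives exactly one fixed point of $G$ in $S$.

*Uniqueness.* Every fixed point $v\in L^2_{\rm loc}$ lies in $S$. Otherwise there would be a first time $t$ with $|v|_t=\varepsilon$, and $(*)$ would give $|v|_t=|G(v)|_t<\varepsilon$.

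*Estimate.* For the fixed point, $(*)$ gives $|v|_t\le\frac12\big(d(t)+|v|_t\big)$, that is, $|v|_t\le d(t)$. Insert this in (L). ∎

**Proof of Theorem A, without (H).** Take $\varepsilon$ as in Theorem 1. The hypothesis of Theorem A gives
$$d(t)\le e^{\omega t}d(t)=\|z_0\|+\|u\|_{L^2_\omega(0,t)}\le\varepsilon .$$
So Theorem 1 yields existence, uniqueness and the state estimate with $k=2a$. It also yields $\|y\|_{L^2_\omega(0,t)}=e^{\omega t}|y|_t\le2a\varepsilon$ for all $t$. Hence $y\in L^2_\omega(0,\infty;Y)\subset L^2(0,\infty;Y)$. Local $L^2_\omega$-ISS holds with the comparison functions $\beta(r,t)=2are^{-\omega t}$ and $\gamma(r)=2ar$. ∎

## 3. Further consequences

**Corollary 2** (local $L^q$-ISS). *Let $q\in[2,\infty]$, and put $c_q=\|e^{-\omega\cdot}\|_{L^r(0,\infty)}$, where $\frac1r=\frac12-\frac1q$. Let $\varepsilon$ be as in Theorem 1. If $\|z_0\|+c_q\|u\|_{L^q(0,\infty)}\le\varepsilon$, then the feedback system has a unique solution, and*
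$$\|z(t)\|\le2ae^{-\omega t}\|z_0\|+2ac_q\|u\|_{L^q(0,t)}\qquad(t\ge0).$$

**Proof.** Hölder's inequality gives $|u|_t\le c_q\|u\|_{L^q(0,t)}$. Apply Theorem 1. ∎

The case $q=\infty$ is local ISS in the classical sense, with small persistent disturbances.

**Remark.** The exponent $2$ plays no role in Section 2 or in the Appendix. Replacing $L^2$ and $\ell^2$ by $L^m$ and $\ell^m$, and defining $|f|_t=e^{-\omega t}\|e^{\omega\cdot}f\|_{L^m(0,t)}$, proves Theorems 1 and A for $L^m$-well-posed systems with $1\le m<\infty$. This covers the extension stated in [1, Remark 4].

## Appendix. The standard linear estimate (L)

We use causality and two other basic properties of a well-posed linear system.

* *Boundedness on $[0,1]$.* There is $\kappa>0$ such that every response satisfies
$$\max_{0\le s\le1}\|z(s)\|+\|y\|_{L^2(0,1)}\le\kappa\big(\|x\|+\|u\|_{L^2(0,1)}+\|v\|_{L^2(0,1)}\big).$$
* *Time invariance.* The pair $(z(n+\cdot),y(n+\cdot))$ is the response to $(z(n),u(n+\cdot),v(n+\cdot))$.

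Fix $t$. By causality we may assume that $u$ and $v$ vanish after time $t$. For integers $n\ge0$ put
$$g_n=e^{\omega n}\big(\|u\|_{L^2(n,n+1)}+\|v\|_{L^2(n,n+1)}\big),\qquad h_n=e^{\omega n}\|z(n)\| .$$
Then $\|g\|_{\ell^2}\le e^{\omega t}(|u|_t+|v|_t)$.

The two properties give $z(n+1)=T(1)z(n)+b_n$ with $\|b_n\|\le\kappa e^{-\omega n}g_n$. Hence $z(n)=T(n)x+\sum_{j<n}T(n-1-j)b_j$. With $\sigma=e^{\omega-\lambda}<1$ we obtain
$$h_n\le M\sigma^n\|x\|+M\kappa e^{\omega}\sum_{j<n}\sigma^{n-1-j}g_j .$$
By Young's convolution inequality,
$$\|h\|_{\ell^2}\le\frac{M}{1-\sigma}\big(\|x\|+\kappa e^\omega\|g\|_{\ell^2}\big).$$

The same two properties give
$$\max_{n\le s\le n+1}e^{\omega s}\|z(s)\|+\|e^{\omega\cdot}y\|_{L^2(n,n+1)}\le\kappa e^\omega(h_n+g_n).$$
Taking $\ell^2$-norms in $n$ shows that both $e^{\omega t}\|z(t)\|$ and $e^{\omega t}|y|_t$ are at most
$$\kappa e^\omega\big(\|h\|_{\ell^2}+\|g\|_{\ell^2}\big)\le a\big(\|x\|+\|g\|_{\ell^2}\big),$$
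where $a$ depends only on $M,\lambda,\omega,\kappa$. Dividing by $e^{\omega t}$ gives (L). ∎
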